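\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Pointwise and Sobolev estimates for convex extensions]{Whitney extension theorems for convex functions with pointwise and Sobolev estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be any subset of $\Rn$, and let $(f,G)$ be a $1$-jet on $E$ having a convex extension of at most quadratic growth. We construct one convex extension $F$ which is nearly optimal both globally and from point to point. For every modulus $\omega$ and every convex extension $H$, the $C^{1,\omega}$ seminorm of $F$ is at most an absolute constant times that of $H$, and its pointwise seminorm at $x$ is at most $C_\gamma L(x)$ times that of $H$. Here $L$ does not depend on $\omega$ or $H$, the function $\exp(L^\gamma)$ is locally integrable with a uniform bound, and $\gamma<1$ is arbitrary. The result is false for $\gamma=1$ in every dimension $n\geq2$. As an application, we determine from the data the critical exponent $p$ for convex extension in $W^{2,p}_{\rm loc}$, and we show that the corresponding endpoint estimate fails for $2<p<\infty$.
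\end{abstract}

\maketitle

\section{Introduction and main results}

In what follows, a modulus of continuity is a concave, strictly increasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=\omega(0^+)=0$. We write
$$
\Delta_hF(x)=F(x+h)+F(x-h)-2F(x),\qquad M_\omega(F,x)=\sup_{h\neq0}\frac{\Delta_hF(x)}{|h|\,\omega(|h|)}.
$$
If $F$ is convex and $\ell$ is an affine function supporting $F$ at $x$, then
\begin{equation}\label{support}
0\leq (F-\ell)(x+h)\leq\Delta_hF(x).
\end{equation}
Hence, if $M_\omega(F,x)<\infty$, then $F$ is differentiable at $x$, and every subgradient of $F$ at a point $y$ lies within $4M_\omega(F,x)\omega(|x-y|)$ of $\nabla F(x)$. Thus $M_\omega(F,x)$ is a pointwise $C^{1,\omega}$ seminorm, and its supremum over $x$ is equivalent to the usual seminorm. We denote by $\CC$ the class of convex functions $F:\Rn\to\R$ with $\sup_x F(x)/(1+|x|^2)<\infty$. It contains all convex $C^{1,\omega}$ functions.

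Let $E\subseteq\Rn$ be nonempty, and let $f:E\to\R$ and $G:E\to\Rn$. A \emph{convex extension} of the jet $(f,G)$ is a convex function $F:\Rn\to\R$ with $F(y)=f(y)$ and $G(y)\in\partial F(y)$ for all $y\in E$. Suppose that $M>0$ is the least constant for which $|G(x)-G(y)|\leq M\omega(|x-y|)$ on $E$. Azagra and Mudarra \cite{AM} proved that there is a convex extension of class $C^{1,\omega}$ if and only if, for some $\eta\in(0,1/2]$ and all $x,y\in E$,
$$
f(x)-f(y)-\langle G(y),x-y\rangle\geq\eta\,|G(x)-G(y)|\,\omega^{-1}\Big(\frac{|G(x)-G(y)|}{2M}\Big).\eqno(CW^{1,\omega})
$$
The seminorm of their extension is optimal up to a factor depending on $n$. Azagra, Le Gruyer and Mudarra \cite{ALM} made this factor absolute. Deck and Mudarra \cite{DM} improved it, and also preserved Lipschitz constants. The classes $C^1$ and $C^{1,\omega}_{\rm loc}$ are treated in \cite{AM2,Mu,A}, and data without gradients in \cite{Dr}.

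These theorems control the worst behaviour of the extension, on $\Rn$ or on large balls. One would like to know whether a convex extension can be rough \emph{only where the data force it to be}. Without convexity there is a satisfactory theory. Shvartsman \cite{Sh} showed that, for $p>n$, Whitney's extension of a jet has nearly minimal Hessian in $L^p$, and that this minimum is comparable to the $L^p$ norm of a sharp maximal function of the jet. We know of no result of this kind for convex extensions. The convex envelope, on which \cite{AM,ALM,DM} rely, spreads singularities. For instance, if $0\neq a\in\R^2$, the function $|x-a||x+a|$ is in $W^{2,p}_{\rm loc}$ for all $p<2$, but its convex envelope has a crease along the whole segment $[-a,a]$.

Let us introduce the condition that replaces $(CW^{1,\omega})$. Put
$$
m(x)=\sup_{y\in E}\{f(y)+\langle G(y),x-y\rangle\}.
$$
We assume throughout that $(f,G)$ has a convex extension in $\CC$, that is, that $m\in\CC$ and $m=f$ on $E$. We say that a pair $\alpha\geq0$, $\beta>0$ is \emph{admissible at} $x\in\Rn$ if there is $\xi\in\Rn$ such that, for all $y,z\in E$,
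$$
f(z)+\langle\xi,x-z\rangle-f(y)-\langle G(y),x-y\rangle\geq\frac{|G(y)-\xi|^2}{4\beta}-\alpha.\eqno(CW_x)
$$
For $x\in E$ and $\alpha=0$ this forces $\xi=G(x)$, and it is the usual $C^{1,1}$ condition at $x$. We define
\begin{align*}
\varphi(x,r)&=\inf\{\alpha+\beta r^2:(\alpha,\beta)\text{ is admissible at }x\},\\
f^\sharp(x)&=\inf\{\beta:(0,\beta)\text{ is admissible at }x\}.
\end{align*}
Note that $\varphi(x,r)\leq f^\sharp(x)r^2$ for $r>0$.

\begin{remark}\label{necessity}\hfill
\begin{enumerate}
\item The pair $(\alpha,\beta)$ is admissible at $x$ if and only if there is an affine function $\ell$ with $\ell\leq f$ on $E$ and $m\leq\ell+\alpha+\beta|\cdot-x|^2$ on $\Rn$.
\item If $H$ is a convex extension and $\Delta_hH(x)\leq\alpha+\beta|h|^2$ for all $h$, then $(\alpha,\beta)$ is admissible at $x$. In particular,
$$
\varphi(x,r)\leq2M_\omega(H,x)\,r\omega(r),\qquad f^\sharp(x)\leq\sup_{h\neq0}\Delta_hH(x)/|h|^2.
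$$
\end{enumerate}
\end{remark}
\begin{proof}
For (1), write $\ell=c+\langle\xi,\cdot-x\rangle$. The two requirements say that
$$
f(y)+\langle G(y),x-y\rangle+\frac{|G(y)-\xi|^2}{4\beta}-\alpha\leq c\leq f(z)+\langle\xi,x-z\rangle
$$
for all $y,z\in E$. For (2), let $\ell$ support $H$ at $x$. Then use $m\leq H$, \eqref{support}, and $s\omega(s)\leq r\omega(r)(1+s^2/r^2)$.
\end{proof}

So $\varphi(x,\cdot)$ limits the smoothness at $x$ of every convex extension. Our main result says that all these limits are nearly attained by one function. The letters $C$, $C_\gamma$ and $k(n)$ denote constants which are absolute, depend only on $\gamma$, and depend only on $n$, respectively.

\begin{theorem}\label{main}
Let $0<\gamma<1$. There exist a convex extension $F\in\CC$ of $(f,G)$ and a Borel function $L:\Rn\to[1,\infty]$, with $L=1$ on $E$ and
\begin{equation}\label{expL}
\int_{\Rn}\exp\big(L(x)^\gamma-|x|\big)\,dx\leq k(n),
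\end{equation}
such that for every $h\in\Rn$
\begin{align}
\Delta_hF(x)&\leq C\sup_{z\in\Rn}\varphi(z,|h|)&&\text{for all }x,\label{global}\\
\Delta_hF(x)&\leq C_\gamma L(x)\,\varphi(x,|h|)&&\text{whenever }L(x)<\infty.\label{pointwise}
\end{align}
\end{theorem}

Combining this with Remark \ref{necessity}, we get the following.

\begin{corollary}
For every modulus of continuity $\omega$, every convex extension $H$ of $(f,G)$, and every $x$ with $L(x)<\infty$,
$$
\sup_zM_\omega(F,z)\leq C\sup_zM_\omega(H,z),\qquad M_\omega(F,x)\leq C_\gamma L(x)M_\omega(H,x).
$$
\end{corollary}

Estimate \eqref{global} contains the theorem of \cite{AM}, for all moduli at once; see Remark \ref{contains}. We make no attempt to optimize $C$. The new part is \eqref{pointwise}, in which the modulus and the competitor $H$ may change from point to point. It gives the following Sobolev extension theorem.

\begin{theorem}\label{sobolev}
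Let $\Omega\subset\Rn$ be bounded and open, let $1<p<\infty$, and let $F$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $(f,G)$ has a convex extension in $\CC\cap W^{2,p}_{\rm loc}(\Omega)$, then $f^\sharp\in L^p_{\rm loc}(\Omega)$.
\item If $f^\sharp\in L^p(\Omega)$, then $F\in W^{2,q}(\Omega)$ for all $1\leq q<p$, and
$$
\|D^2F\|_{L^q(\Omega)}\leq C(n,p,q,\gamma,\Omega)\,\|f^\sharp\|_{L^p(\Omega)}.
$$
\item If $f^\sharp\log^{1/\gamma}(2+f^\sharp)\in L^p(\Omega)$, then $F\in W^{2,p}(\Omega)$.
\end{enumerate}
\end{theorem}

In particular, the supremum of those $p>1$ for which a convex extension in $\CC\cap W^{2,p}_{\rm loc}(\Omega)$ exists equals the supremum of those for which $f^\sharp\in L^p_{\rm loc}(\Omega)$.

In view of \cite{Sh}, one would hope to take $L$ constant in Theorem \ref{main}, and $q=p$ in Theorem \ref{sobolev}(2). Both statements are false, and the range $\gamma<1$ is exact.

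\begin{theorem}\label{sharp}
Let $n\geq2$, $2<p<\infty$, $E=\{0,2\}\times[0,1]^{n-1}$ and $Q=(-1,2)^n$. There are jets $(f_N,G_N)$ on $E$, $N\geq2$, each with a convex $C^{1,1}$ extension and with $|G_N|\leq2$, such that the sequence $(f_N^\sharp)$ is bounded in $L^p_{\rm loc}(\Rn)$ and the following hold for every choice of convex extensions $F_N$.
\begin{enumerate}
\item If $F_N\in W^{2,p}(Q)$, then $\|D^2F_N\|_{L^p(Q)}\geq c(p)\log N$, where $c(p)>0$.
\item Let $\varphi_N$ be the function $\varphi$ of $(f_N,G_N)$. If $L_N\geq1$ are measurable and $\Delta_hF_N(x)\leq L_N(x)\varphi_N(x,|h|)$ for almost all $x\in Q$ and all $h$, then $\int_Q\exp(cL_N)\to\infty$ for every $c>0$.
\end{enumerate}
\end{theorem}

We do not obtain an exact criterion for a fixed $p$: a logarithm separates parts (1) and (3) of Theorem \ref{sobolev}. Nor do we know whether the endpoint estimate holds for $1<p\leq2$.

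Theorem \ref{main} is proved in Section 2. We squeeze the extension between two convex functions, and smooth the lower one at a scale chosen by a convex minimization. A penalty term pushes this scale up to what the gap allows, and a covering lemma shows that the penalty is effective outside a small set. Theorems \ref{sobolev} and \ref{sharp} are proved in Section 3.

\section{Proofs of the pointwise results}

\subsection{Smoothing at a variable scale}
For $g\in\CC$ and $t>0$ we use the following regularization, of Lasry--Lions type \cite{LL}:
$$
g^t(x)=\inf\Big\{c+\frac{|x-z|^2}{t}:\ c\in\R,\ z\in\Rn,\ g\leq c+\frac{|\cdot-z|^2}{t}\Big\}.
$$
It is either finite everywhere or identically $+\infty$, and it is finite for small $t$. Put $\sigma_g(x,t)=g^t(x)-g(x)\geq0$.

\begin{lemma}\label{LL}\hfill
\begin{enumerate}
\item[(a)] The function $(x,t)\mapsto g^t(x)$ is convex, and $\Delta_hg^t\leq2|h|^2/t$ if $g^t$ is finite.
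\item[(b)] $\Delta_hg(x)\leq2\sigma_g(x,t)+2|h|^2/t$. Conversely, if $\Delta_hg(x)\leq\alpha+|h|^2/t$ for all $h$, then $\sigma_g(x,t)\leq\alpha$.
\item[(c)] $\sigma_g(x+h,t)\leq2\sigma_g(x,t)+2|h|^2/t$.
\item[(d)] $\sigma_g(x,t)\to0$ as $t\to0^+$, and $\sigma_g(x,\theta t)\leq\theta\sigma_g(x,t)$ for $0<\theta\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality $g\leq c+|\cdot-z|^2/t$ means that $\ell(z)+t|\nabla\ell|^2/4\leq c$ for all affine $\ell\leq g$. This is a convex condition on $(c,z,t)$, and $c+|x-z|^2/t$ is convex in $(x,c,z,t)$, so $g^t(x)$ is jointly convex. An upper bound for $\Delta_h$ which is independent of the point passes to finite infima of functions. This proves (a).

The first part of (b) follows from (a) and $g\leq g^t$, and the second from \eqref{support}. By (a) and the convexity of $g$,
$$
\sigma_g(x+h,t)+\sigma_g(x-h,t)\leq2\sigma_g(x,t)+2|h|^2/t,
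$$
which gives (c). Finally, $g$ is continuous and grows at most quadratically. So for each $\alpha>0$ the hypothesis in (b) holds for all small $t$. This and convexity in $t$ give (d).
\end{proof}

\begin{remark}\label{contains}
Condition $(CW^{1,\omega})$ implies our standing assumption and the bound $\varphi(x,r)\leq2Mr\omega(r)/\eta$ for all $x\in\Rn$.
\end{remark}
\begin{proof}
Let $\alpha=2\eta Mr\omega(r)$ and $\beta=M\omega(r)/(2\eta r)$. For $x,y\in E$ put $s=|G(x)-G(y)|$. If $s\leq2M\omega(r)$, then $s^2/(4\beta)\leq\alpha$. Otherwise $\eta s\,\omega^{-1}(s/2M)\geq s^2/(4\beta)$, by convexity of $\omega^{-1}$. So $(CW_x)$ holds with $\xi=G(x)$ at every $x\in E$. In particular $m\in\CC$, and clearly $m=f$ on $E$. By Remark \ref{necessity}(1), $m^{1/\beta}-\alpha\leq f$ on $E$. If $\ell$ supports $m^{1/\beta}-\alpha$ at any $x\in\Rn$, then $m\leq\ell+\alpha+2\beta|\cdot-x|^2$ by Lemma \ref{LL}(a) and \eqref{support}. Hence $(\alpha,2\beta)$ is admissible at $x$.
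\end{proof}

The next construction will be used twice.

\begin{lemma}\label{operator}
Let $g\in\CC$, let $D\subseteq\Rn$ be nonempty and convex, and let $U:D\times(0,\infty)\to\R$ be convex, nonincreasing in $t$, and such that $U(z,t)\geq g(z)$. Define
$$
J(x,z,t)=\frac12g^t(2x-z)+\frac12U(z,t)+\frac{|x-z|^2}{t},\qquad F(x)=\inf_{z\in D,\,t>0}J(x,z,t).
$$
Then $F\in\CC$, $F\geq g$, and $F(x)\leq\sup_tU(x,t)$ for $x\in D$. Moreover, for all $x,h,t$,
\begin{equation}\label{opest}
\Delta_hF(x)\leq2\big(\sigma_g(x,t)-\Gamma(x,t)\big)_++24|h|^2/t,
\end{equation}
where
$$
\Gamma(x,t)=\inf_{z\in D}\Big\{\frac{2|x-z|^2}{t}+\frac{U(z,t/4)-U(z,t)}{2}\Big\}\geq0.
$$
\end{lemma}
\begin{proof}
The function $J$ is convex, and $J\geq\frac12g(2x-z)+\frac12g(z)\geq g(x)$. For fixed $z$ and small $t$ it grows at most quadratically in $x$. Thus $g\leq F\in\CC$. Taking $z=x$ and $t\to0$ gives the upper bound for $F$.

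By Lemma \ref{LL}(a),
\begin{equation}\label{touch}
J(x,z,s)\leq F(x)+\e\quad\Longrightarrow\quad\Delta_hF(x)\leq2\e+6|h|^2/s.
\end{equation}
Given $\e>0$, choose such a pair $(z,s)$. If $s\geq t/4$, we get \eqref{opest} up to $2\e$. If $s<t/4$, then $g^s\geq g$ and Lemma \ref{LL}(c) give
\begin{align*}
J(x,z,t)-J(x,z,s)&\leq\frac{\sigma_g(2x-z,t)}2-\frac{U(z,t/4)-U(z,t)}2-\frac{3|x-z|^2}{t}\\
&\leq\sigma_g(x,t)-\Gamma(x,t),
\end{align*}
and we apply \eqref{touch} to $(z,t)$. Now let $\e\to0$.
\end{proof}

\subsection{A covering lemma}
In this subsection and the next we fix $g\leq u$ in $\CC$. We put
$$
v=\frac{g+u}2,\qquad d=u-v=v-g,
$$
and we assume that $v$ is not affine. Where $d(x)>0$, let
$$
\tau(x)=\sup\{t>0:\sigma_v(x,t)\leq d(x)\}.
$$
By Lemma \ref{LL} we have $\tau(x)>0$ and
\begin{equation}\label{tau}
\Delta_hv(x)\leq2d(x)+2|h|^2/\tau(x).
\end{equation}
Since $v$ is not affine, \eqref{support} and \eqref{tau} show that $\tau(x)<\infty$. Let $\mathcal A$ be the set of affine functions $\ell\leq v$, and put
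$$
N_\ell=\{x:v(x)-\ell(x)<d(x)/2\},\qquad\ell\in\mathcal A.
$$
Note that $d>0$ on $N_\ell$.

\begin{lemma}\label{covering}
For every open ball $B$ and every $\lambda\geq1$ there is a Borel set $Z\subseteq B$, with $|Z|\leq k(n)\lambda^{-1/2}|B|$, such that
$$
d(y)\leq\lambda d(x)\quad\text{and}\quad\tau(y)\leq\lambda\tau(x)
$$
whenever $\ell\in\mathcal A$, $x,y\in N_\ell\cap B$ and $x\notin Z$.
\end{lemma}

The selection in Step 2 below is modelled on the Macbeath region argument for economic cap coverings \cite{ELR,BL}. We also use the classical fact \cite{Sch} that a bounded open convex set $S$ with centroid $c$ satisfies $c-S\subseteq n(S-c)$. It implies that
\begin{equation}\label{centroid}
c+\tfrac1{n+1}(S-S)\subseteq S.
\end{equation}

\begin{proof}
We only consider those $\ell$ for which $N_\ell\cap B\neq\emptyset$.

\noindent\textbf{Step 1: sections.} Let
$$
a_\ell=\sup_{N_\ell\cap B}d,\qquad S_\ell=\{x\in B:v(x)-\ell(x)<a_\ell\}.
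$$
The set $S_\ell$ is open and convex, and it contains $N_\ell\cap B$. We have $d<2a_\ell$ on $S_\ell$, because a point of $S_\ell$ with $d\geq2a_\ell$ would lie in $N_\ell$.

Pick $y_\ell\in N_\ell\cap B$ with $d(y_\ell)>a_\ell/2$, and let $K_\ell=\frac9{10}y_\ell+\frac1{10}S_\ell\subseteq S_\ell$. The function $\ell-g=d-(v-\ell)$ is concave and at most $d$. It is positive on $N_\ell$, greater than $a_\ell/4$ at $y_\ell$, and greater than $-a_\ell$ on $S_\ell$. Hence
\begin{equation}\label{onK}
a_\ell/8\leq\ell-g\leq d<2a_\ell\quad\text{on }K_\ell.
\end{equation}
Let $\eta=1/(20(n+1))$, let $c_\ell$ be the centroid of $K_\ell$, and put $R_\ell=c_\ell+\eta(S_\ell-S_\ell)$. By \eqref{centroid},
\begin{equation}\label{core}
p+\eta(S_\ell-S_\ell)\subseteq K_\ell\quad\text{for all }p\in R_\ell.
\end{equation}
Finally, let $A=17(1+1/\eta)$ and $S^*_\ell=\{x\in B:v(x)-\ell(x)<Aa_\ell\}$. Since $(v-\ell)(y_\ell)<a_\ell/2$, the homothety with centre $y_\ell$ and ratio $1/(2A)$ maps $S_\ell^*$ into $S_\ell$. Therefore
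\begin{equation}\label{volumes}
|S^*_\ell|\leq(2A)^n|S_\ell|\leq(2A/\eta)^n|R_\ell|.
\end{equation}

\noindent\textbf{Step 2: selection.} Suppose that $p\in R_\ell\cap R_{\ell'}$. By \eqref{onK}, $a_{\ell'}\leq16a_\ell$. For $x\in S_{\ell'}$, the point $q=p+\eta(p-x)$ lies in $S_{\ell'}$, by \eqref{core}. The affine function $\ell'-\ell$ is less than $a_\ell$ at $p$ and greater than $-a_{\ell'}$ at $q$. So it is less than $a_\ell+17a_\ell/\eta$ at $x=p+(p-q)/\eta$. As $(v-\ell')(x)<16a_\ell$, we get $x\in S^*_\ell$. The roles of $\ell$ and $\ell'$ may be exchanged. Using \eqref{volumes}, we conclude that $R_\ell\cap R_{\ell'}\neq\emptyset$ implies
\begin{equation}\label{compare}
\frac1{16}\leq\frac{a_\ell}{a_{\ell'}}\leq16,\qquad S_\ell\subseteq S^*_{\ell'},\qquad|K_\ell|\geq\mu|S^*_{\ell'}|,
\end{equation}
where $\mu=10^{-n}(2A)^{-2n}$.

Choose a maximal family $(\ell_i)$ for which the open sets $R_{\ell_i}\subseteq B$ are pairwise disjoint. It is countable, and $\sum_i|S^*_{\ell_i}|\leq k(n)|B|$ by \eqref{volumes}.

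\noindent\textbf{Step 3: the exceptional set.} Let $0<\e<1/200$. Fix $i$, write $S=S^*_{\ell_i}$ and $a=a_{\ell_i}$, and let $c$ be the centroid of $S$. The set $Z_i'=S\setminus((1-\e)S+\e c)$ has measure at most $n\e|S|$. With $\nu=\e/(n+1)$, \eqref{centroid} gives
\begin{equation}\label{prolong}
x+\nu(S-S)\subseteq S\quad\text{for }x\in S\setminus Z_i'.
\end{equation}
For $p\in S$, let $W_p$ be the set of all $x\in S$ such that
$$
d(x)<\e a,\qquad d((1-s)x+sp)\geq\e a\quad\text{for all }s\in[128\e,1].
$$
The sets $p+(1-128\e)^j(W_p-p)$, $j\geq0$, are pairwise disjoint subsets of $S$. Summing their measures, we get $|W_p|\leq128n\e|S|$. By Fubini's theorem, the Borel set
$$
Z_i''=\big\{x\in S:|\{p\in S:x\in W_p\}|\geq\mu|S|\big\}
$$
has measure at most $128n\e|S|/\mu$. Thus $Z=\bigcup_i(Z_i'\cup Z_i'')$ satisfies $|Z|\leq k(n)\e|B|$.

\noindent\textbf{Step 4: conclusion.} Let $x,y\in N_\ell\cap B$ with $x\notin Z$. Choose $i$ such that $R_\ell$ meets $R_{\ell_i}$, and keep the notation of Step 3. By \eqref{compare}, we have $x,y\in S$, $K_\ell\subseteq S$ and $d(y)\leq16a$. For $p\in K_\ell$ and $s\in[0,1]$, concavity of $\ell-g$ gives
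$$
d((1-s)x+sp)\geq(\ell-g)((1-s)x+sp)\geq sa_\ell/8\geq sa/128.
$$
If $d(x)<\e a$, we would have $x\in W_p$ for all $p\in K_\ell$, and hence $x\in Z_i''$. So $d(x)\geq\e a$, and $d(y)\leq16d(x)/\e$.

By \eqref{prolong}, $x'=x+\nu(x-y)\in S$, and $x=(x'+\nu y)/(1+\nu)$. Let $0<t<\tau(y)$. By Lemma \ref{LL}(a) and (d),
$$
v^{\nu t/(1+\nu)}(x)\leq\frac{v(x')+\nu v^t(y)}{1+\nu}\leq\frac{v(x')+\nu(v(y)+d(y))}{1+\nu}.
$$
We subtract $\ell_i(x)$, recalling that $0\leq v-\ell_i<Aa$ on $S$, and obtain
$$
\sigma_v\Big(x,\frac{\nu t}{1+\nu}\Big)\leq(A+16)a\leq\frac{A+16}{\e}\,d(x).
$$
Lemma \ref{LL}(d) now yields $\tau(y)\leq k\e^{-2}\tau(x)$, with $k=k(n)\geq16$. Take $\e=(k/\lambda)^{1/2}$ if this number is less than $1/200$, and take $Z=B$ otherwise.
\end{proof}

\subsection{Inserting a convex function between $g$ and $u$}

\begin{proposition}\label{insertion}
Let $0<\gamma<1$. There are $F\in\CC$ with $g\leq F\leq u$, and a Borel function $L\geq1$ which satisfies \eqref{expL} and equals $1$ on $\{d=0\}$, such that for all $h$
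\begin{align}
\Delta_hF(x)&\leq2\sigma_g(x,t)+24|h|^2/t&&\text{for all }x\text{ and }t,\label{ins1}\\
\Delta_hF(x)&\leq C_\gamma L(x)|h|^2/\tau(x)&&\text{if }d(x)>0,\ L(x)<\infty.\label{ins2}
\end{align}
\end{proposition}
\begin{proof}
\textbf{Step 1: the function $L$.} For $j\geq1$, let $Z_j$ be the set given by Lemma \ref{covering} for $B=B(0,j)$ and $\lambda=4^j$. Then $|Z_j|\leq k(n)j^n2^{-j}$. Let $\Lambda(x)$ be the least integer $i>|x|$ such that $x\notin Z_j$ for all $j\geq i$, and let $\Lambda(x)=\infty$ if there is none. By the Borel--Cantelli lemma, $\Lambda<\infty$ almost everywhere. If $\Lambda(x)=i$, then either $i\leq|x|+1$ or $x\in Z_{i-1}$. Since $e^{1/2}<2$, it follows that $\int e^{\Lambda(x)/2-|x|}dx\leq k(n)$. Put $L=\max\{1,\Lambda/2\}^{1/\gamma}$ on $\{d>0\}$, and $L=1$ elsewhere. Then \eqref{expL} holds.

For $\ell\in\mathcal A$ with $N_\ell\neq\emptyset$, let
$$
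d_\ell=\sup_{y\in N_\ell}4^{-|y|}d(y),\qquad\tau_\ell=\sup_{y\in N_\ell}4^{-|y|}\tau(y).
$$
Put $\rho_\ell=\tau_\ell/d_\ell$ if both numbers are finite, and $\rho_\ell=1$ for every other $\ell\in\mathcal A$. Suppose that $x\in N_\ell$ and $\Lambda=\Lambda(x)<\infty$. For $y\in N_\ell$, the defining property of $Z_j$, with $j=\Lambda+\lfloor|y|\rfloor$, gives $d(y)\leq4^{\Lambda+|y|}d(x)$. Hence $4^{-\Lambda}\leq d_\ell/d(x)\leq4^\Lambda$, and the same holds for $\tau$. Therefore
\begin{equation}\label{rho}
4^{-2\Lambda(x)}\leq\rho_\ell\,\frac{d(x)}{\tau(x)}\leq4^{2\Lambda(x)}\quad\text{if }x\in N_\ell,\ \Lambda(x)<\infty.
\end{equation}

\noindent\textbf{Step 2: the function $F$.} For $j\in\mathbb Z$, let $\kappa_j=c_\gamma(1+|j|)^{-1/\gamma}$, where $c_\gamma$ is chosen so that $\sum_j\kappa_j=1/20$. For $\ell\in\mathcal A$, let $e_\ell=u-\ell\geq d$, and define
\begin{align*}
U_\ell(z,t)&=u(z)-\frac12e_\ell(z)-\sum_j\kappa_j\min\{e_\ell(z),4^jt/\rho_\ell\}\\
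&=\ell(z)+\frac9{20}e_\ell(z)+\sum_j\kappa_j\big(e_\ell(z)-4^jt/\rho_\ell\big)_+.
\end{align*}
The second expression shows that $U=\sup_{\ell\in\mathcal A}U_\ell$ is convex in $(z,t)$ and nonincreasing in $t$. Using an $\ell$ that supports $v$ at $z$, we see that
\begin{equation}\label{Ubounds}
g(z)\leq u(z)-\tfrac{11}{20}d(z)\leq U(z,t)\leq u(z).
\end{equation}
Let $F$ be given by Lemma \ref{operator}, with $D=\Rn$. Then $g\leq F\leq u$, and \eqref{ins1} holds.

\noindent\textbf{Step 3: proof of \eqref{ins2}.} Fix $x$ with $d(x)>0$ and $\Lambda(x)<\infty$. Write $d_0=d(x)$, $\tau_0=\tau(x)$, $\Lambda=\Lambda(x)$ and $r=\sqrt{d_0\tau_0}$. Let $\theta=c\Lambda^{-1/\gamma}$, where $c=c(\gamma)\in(0,1/20)$ is so small that
\begin{equation}\label{theta}
\kappa_j\geq100\,\theta\quad\text{whenever }|j|\leq2\Lambda+\log_4(1/\theta)+1.
\end{equation}
This is possible because such $j$ satisfy $1+|j|\leq\Lambda(4+1/\gamma+\log_4(1/c))$.

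Put $t=\theta\tau_0/4$. By \eqref{tau}, $\Delta_hg(x)\leq2\Delta_hv(x)\leq4d_0+4|h|^2/\tau_0$. So $\sigma_g(x,t)\leq4\theta d_0$, by Lemma \ref{LL}(b) and (d). We will show that $\Gamma(x,t)\geq4\theta d_0$. Then \eqref{opest} gives $\Delta_hF(x)\leq96|h|^2/(\theta\tau_0)$, which proves \eqref{ins2}.

If $|z-x|\geq\theta r$, then $2|x-z|^2/t\geq8\theta d_0$. So it is enough to prove that
\begin{equation}\label{gain}
U(z,t/4)-U(z,t)\geq8\theta d_0\quad\text{for }z=x+\theta h,\ |h|\leq r.
\end{equation}
By \eqref{tau}, $\Delta_hv(x)\leq4d_0$. Hence
$$
0\leq d(x+h)\leq d(x+h)+d(x-h)=2d_0+\Delta_hv(x)-\Delta_hg(x)\leq6d_0.
$$
Every convex function $\psi$ satisfies
\begin{equation}\label{chord}
-\theta\Delta_h\psi(x)\leq\psi(z)-(1-\theta)\psi(x)-\theta\psi(x+h)\leq0.
\end{equation}
Apply the first inequality to $v$, and the second to $g$ and to $u$. This gives $(1-5\theta)d_0\leq d(z)\leq(1+9\theta)d_0$, and in particular $d_0/2\leq d(z)\leq2d_0$.

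Let $0<\e<d_0/100$, and choose $\ell\in\mathcal A$ with $U_\ell(z,t)\geq U(z,t)-\e$. Since $U_\ell\leq u-e_\ell/2$, \eqref{Ubounds} gives $e_\ell(z)\leq\frac{11}{10}d(z)+2\e$. Thus $(v-\ell)(z)\leq d_0/5+2\e$. By \eqref{chord} with $\psi=v-\ell\geq0$,
$$
(1-\theta)(v-\ell)(x)\leq d_0/5+2\e+4\theta d_0.
$$
As $\theta<1/20$, we get $x\in N_\ell$.

Now choose $j\in\mathbb Z$ with $d_0/8<4^jt/\rho_\ell\leq d_0/2$. By \eqref{rho}, this $j$ lies in the range of \eqref{theta}. Since $e_\ell(z)\geq d(z)\geq d_0/2$, the $j$-th term in the definition of $U_\ell$ gives
$$
U(z,t/4)-U(z,t)+\e\geq U_\ell(z,t/4)-U_\ell(z,t)\geq\frac34\kappa_j\frac{4^jt}{\rho_\ell}\geq\frac{300}{32}\theta d_0.
$$
Letting $\e\to0$, we obtain \eqref{gain}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By its definition, $\varphi(x,r)$ is a nonnegative, nondecreasing, concave function of $r^2$, and $\varphi(x,\lambda r)\leq\lambda^2\varphi(x,r)$ for $\lambda\geq1$. Remark \ref{necessity}(2), applied to $H=m$, shows that $\varphi$ is finite and that $\varphi(x,0)=0$. Write $\varphi_*(r)=\sup_x\varphi(x,r)$.

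\noindent\textbf{Step 1: the upper function.} On $D=\conv E$, let $\bar f(z)$ be the infimum of $\sum\lambda_if(y_i)$ over all convex combinations $z=\sum\lambda_iy_i$ of points of $E$. Then $\bar f$ is convex, $\bar f\geq m$, and $\bar f=f$ on $E$. Let $u$ be the function given by Lemma \ref{operator} for $g=m$ and $U(z,t)=\bar f(z)$. Then $m\leq u\in\CC$, and $u=f$ on $E$. So every convex function between $m$ and $u$ is a convex extension of $(f,G)$.

Put $\delta=u-m$. We claim that, if $(\alpha,\beta)$ is admissible at $x$, then
\begin{equation}\label{coarse}
\Delta_hw(x)\leq10\delta(x)+4\alpha+24\beta|h|^2\quad\text{whenever }m\leq w\leq u.
\end{equation}
Since $\Delta_hw(x)\leq\Delta_hu(x)+2\delta(x)$, it suffices to estimate $\Delta_hu(x)$. Let $t=1/\beta$ and $\e>0$, and choose $(z,s)$ with $J(x,z,s)\leq u(x)+\e$. If $s\geq t$, then $\Delta_hu(x)\leq2\e+6\beta|h|^2$, by \eqref{touch}.

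Suppose that $s<t$. Since $m^s(2x-z)\geq2m(x)-m(z)$, we have
$$
\tfrac12(\bar f-m)(z)+\beta|x-z|^2\leq\delta(x)+\e.
$$
The affine function in Remark \ref{necessity}(1) is at most $\bar f$ on $D$, so
$$
\sigma_m(z,t)\leq(\bar f-m)(z)+\alpha+\beta|x-z|^2.
$$
Lemma \ref{LL}(c) gives $\sigma_m(x,t)\leq4\delta(x)+4\e+2\alpha$. Then \eqref{opest} gives
$$
\Delta_hu(x)\leq8\delta(x)+8\e+4\alpha+24\beta|h|^2.
$$
Letting $\e\to0$ proves the claim.

\noindent\textbf{Step 2: the lower function.} Let $\ell_x$ support $(m+u)/2$ at $x$. Then $(m-\ell_x)(x)=-\delta(x)/2$. By \eqref{support} and \eqref{coarse}, $(m-\ell_x)(x+h)\leq10\delta(x)+24\varphi(x,|h|)$. Convexity removes the term in $\delta$:
$$
(m-\ell_x)(x+h)\leq\tfrac{20}{21}(m-\ell_x)(x)+\tfrac1{21}(m-\ell_x)(x+21h)\leq504\,\varphi(x,|h|).
$$
We now use the formula of \cite{ALM}, with base points ranging over all of $\Rn$. Let $g$ be the convex envelope of
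$$
\psi(y)=\inf_{x\in\Rn}\{\ell_x(y)+504\,\varphi(x,|y-x|)\}.
$$
Then $m\leq g\leq\psi\leq(m+u)/2$. Every concave nondecreasing function $\phi\geq0$ on $[0,\infty)$ satisfies
$$
\phi(|y+h|^2)+\phi(|y-h|^2)\leq2\phi(|y|^2+|h|^2)\leq2\phi(|y|^2)+2\phi(|h|^2).
$$
Hence $\Delta_h\psi\leq1008\,\varphi_*(|h|)$. This bound passes to the convex envelope, as in \cite{KK,ALM}: if $y=\sum\lambda_iy_i$ is a convex combination, then $g(y\pm h)\leq\sum\lambda_i\psi(y_i\pm h)$, and we take the infimum over such combinations. Thus
\begin{equation}\label{gglobal}
\Delta_hg\leq1008\,\varphi_*(|h|).
\end{equation}

\noindent\textbf{Step 3: conclusion.} Let $v=(g+u)/2$ and $d=(u-g)/2$, and note that $\delta\leq4d$. If $v$ is affine, take $F=v$ and $L=1$. Otherwise, let $F$ and $L$ be given by Proposition \ref{insertion}. Then $F$ is a convex extension of $(f,G)$. Also $L=1$ on $E$, because $d=0$ there.

Let $r>0$ and $K>1008\,\varphi_*(r)$. By \eqref{gglobal}, $\Delta_hg\leq K+K|h|^2/r^2$ for all $h$, so $\sigma_g(x,r^2/K)\leq K$. By \eqref{ins1}, $\Delta_hF\leq26K$ for $|h|=r$. This proves \eqref{global}.

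Finally, let $L(x)<\infty$, and let $(\alpha,\beta)$ be admissible at $x$. If $d(x)\leq\alpha$, then \eqref{coarse} and Lemma \ref{LL}(b) give $\sigma_g(x,1/(24\beta))\leq44\alpha$. So \eqref{ins1} yields
$$
\Delta_hF(x)\leq88\alpha+576\beta|h|^2.
$$
If $d(x)>\alpha$, the same argument gives $\sigma_v(x,1/(24\beta))\leq44d(x)$. Hence $\tau(x)\geq1/(1056\beta)$, by Lemma \ref{LL}(d), and \eqref{ins2} yields
$$
\Delta_hF(x)\leq C_\gamma L(x)\beta|h|^2.
$$
Taking the infimum over $(\alpha,\beta)$ proves \eqref{pointwise}. \qed

\section{Proofs of the Sobolev results and of sharpness}

\subsection{Proof of Theorem \ref{sobolev}}
If $\alpha=0$, then $(CW_x)$ with $y=z$ gives $|\xi-G(y)|\leq4\beta|x-y|$. By compactness, $f^\sharp$ is therefore lower semicontinuous, and in particular measurable.

Let $H\in\CC\cap W^{2,p}_{\rm loc}(\Omega)$ be a convex extension. Let $K\subset\Omega$ be compact, and let $0<3r_0<\dist(K,\partial\Omega)$. Take $x\in K$, an affine $\ell$ supporting $H$ at $x$, and $0<|h|=r\leq r_0$. Since $H-\ell$ is nonnegative and subharmonic,
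\begin{align*}
(H-\ell)(x\pm h)&\leq\frac{2^n}{|B(x,2r)|}\int_{B(x,2r)}(H-H(x))\\
&\leq k(n)\,r^2\sup_{\rho\leq2r_0}\frac1{|B(x,\rho)|}\int_{B(x,\rho)}\operatorname{tr}D^2H.
\end{align*}
The second inequality is the mean value formula for the Laplacian. For $|h|>r_0$, the quotient $\Delta_hH(x)/|h|^2$ is bounded uniformly in $x\in K$, since $H\in\CC$. Remark \ref{necessity}(2) and the Hardy--Littlewood maximal theorem now give (1).

By \eqref{pointwise}, $0\leq\Delta_hF/|h|^2\leq C_\gamma Lf^\sharp$ almost everywhere. Suppose that $Lf^\sharp\in L^1(\Omega)$. Letting $h\to0$ along lines in the sense of distributions, and then polarizing, we get $F\in W^{2,1}(\Omega)$ and
$$
|D^2F|\leq k(n)C_\gamma Lf^\sharp\quad\text{a.e. in }\Omega.
$$
By \eqref{expL}, all powers of $L$ are integrable on $\Omega$, so H\"older's inequality gives (2). For (3), observe that at each point either $L\leq(2p\log(2+f^\sharp))^{1/\gamma}$, or else $(Lf^\sharp)^p\leq L^p\exp(L^\gamma/2)$. Hence $Lf^\sharp\in L^p(\Omega)$. \qed

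\subsection{Proof of Theorem \ref{sharp}}
We first take $n=2$, with coordinates $(s,y)$. In this subsection $C$, and the constants implicit in $\approx$, depend only on $p$.

\noindent\textbf{Step 1: the jets.} Choose $\kappa$ with $\max\{1,p-2\}<\kappa(p-2)<p-1$, and let $\mu_j=(j!)^{-\kappa}$ for $j\geq1$. Choose a strictly decreasing sequence $(b_j)$ of negative integer powers of $4$ such that
$$
b_j^2\approx j^{-p}\mu_j^{p-2}.
$$
This is possible because the quotient of consecutive right-hand sides tends to $0$. Put $e_j=\mu_{j+1}/\mu_j\leq1/2$ and $s_j=2b_j^2\mu_j$. By the choice of $\kappa$,
\begin{equation}\label{sums}
\sum_je_j<\infty,\qquad\sum_j(b_{j+1}/b_j)^2<\infty,\qquad\sum_jb_j^2\mu_{j+1}^{2-p}<\infty.
\end{equation}
Fix $N$. Let $\e\leq\min\{s_N,\mu_{N+1}^p\}$ be a power of $4$, and put $a_j=\e b_j$.

For $1\leq j\leq N$ we define $1/a_j$ \emph{cells of level} $j$, each an interval of length $a_j\mu_j$. The cells of level $1$ partition $[0,1]$. For $\mu_{j+1}\leq\mu\leq\mu_j$, let $K_\mu$ be the union of the intervals of length $a_j\mu$ concentric with the cells of level $j$. The cells of level $j+1$ are obtained by splitting each interval of $K_{\mu_{j+1}}$ into $a_j/a_{j+1}$ equal parts. Note that $|K_\mu|=\mu$.

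Let $g_\mu$ be the convex $C^{1,1}$ function which vanishes on $(-\infty,0]$ and satisfies $g_\mu''=\mu^{-1}1_{K_\mu}$. Put $g=g_{\mu_{N+1}}$. Both $g''$ and $g_\mu''$ vanish off $K_\mu$. On each of the $1/a_j$ intervals forming $K_\mu$, both have mass $a_j$ and are symmetric about the centre. So $g$ and $g_\mu$ agree to first order off the interiors of these intervals, and
\begin{equation}\label{gmu}
|g_\mu-g|\leq a_j^2\mu/2\quad\text{for }\mu_{j+1}\leq\mu\leq\mu_j.
\end{equation}
Let $H_1(s)=\e^2s(s-2)/2$, and let $(f,G)=(f_N,G_N)$ be the jet of $H_1(s)+g(y)$ on $E$. Then $|G|\leq2$, $f(s,y)=g(y)$, and
$$
m(s,y)=m_1(s)+g(y),\qquad m_1(s)=\e^2(|s-1|-1)\leq H_1(s).
$$

\noindent\textbf{Step 2: the size of $f^\sharp$.} Let $\rho(s)=0$ if $\dist(s,\{0,2\})<\e$, let $\rho(s)=\dist(s,\{0,2\})$ on $[\e,2-\e]$, and let $\rho(s)=1$ otherwise. For every $s$ there is an affine function $\ell_1$ with
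$$
m_1\leq\ell_1+2(\cdot-s)^2,\qquad\max\{\ell_1(0),\ell_1(2)\}\leq-\e^2\rho(s)/2.
$$
Indeed, in the first case take the tangent to $H_1$ at $s$. In the second, take the constant $m_1(s)+\e^4/4$. For $s\leq-\e$, take the tangent at $s$ to $t\mapsto H_1(t)+t^2$. The case $s\geq2+\e$ is symmetric.

Call $\mu$ \emph{allowed at} $s$ if $\mu=\mu_{N+1}$, or if $\mu_{j+1}<\mu\leq\mu_j$ and $2b_j^2\mu\leq\rho(s)$ for some $j\leq N$. In that case, by \eqref{gmu}, a vertical translate of $g_\mu$ lies between $g$ and $g+\e^2\rho(s)/2$. Let $\ell_2$ be its tangent at $y$. Applying Remark \ref{necessity}(1) to $\ell_1+\ell_2$, we get
\begin{equation}\label{fsharp}
f^\sharp(s,y)\leq2+\mathcal M(g_\mu'')(y),
\end{equation}
where $\mathcal M$ is the uncentred maximal operator. Note that $\int_\R(\mathcal Mg_\mu'')^p\leq C\mu^{1-p}$.

Let $\mu(s)$ be the largest value allowed at $s$. It equals $1$ outside $(-\e,2+\e)$. The points within $\e$ of $\{0,2\}$ contribute at most $4\e\mu_{N+1}^{1-p}\leq4$ to $\int\mu(s)^{1-p}ds$. If $\mu_{j+1}<\mu\leq\mu_j$, the set of those $s\in[\e,2-\e]$ with $\mu(s)<\mu$ has measure at most $4b_j^2\mu$. Therefore, by \eqref{sums},
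$$
\int_\e^{2-\e}\mu(s)^{1-p}ds\leq2+4(p-1)\sum_{j\leq N}b_j^2\int_{\mu_{j+1}}^{\mu_j}\mu^{1-p}d\mu\leq C.
$$
So $f^\sharp$ is bounded in $L^p_{\rm loc}$, uniformly in $N$. We also see from \eqref{fsharp} that $f^\sharp\leq3/\mu_{N+1}$ everywhere, and that
\begin{equation}\label{strip}
f^\sharp(s,y)\leq3/\mu_j\quad\text{for }s_j\leq s\leq2s_j,\ j\leq N.
\end{equation}

\noindent\textbf{Step 3: a constraint on all convex extensions.} Let $F$ be a convex extension. For $0\leq s\leq1$ we have $F(s,y)\geq g(y)-\e^2s$ for all $y$, and $F(s,y)\leq g(y)$ for $y\in[0,1]$. For $\eta\in[0,1]$ put
$$
\Phi_s(\eta)=\sup_{y\in\R}\{\eta y-F(s,y)\},\qquad g^*(\eta)=\sup_{y\in\R}\{\eta y-g(y)\}.
$$
The second supremum is attained in $[0,1]$, so $g^*\leq\Phi_s\leq g^*+\e^2s$. Moreover, $\Phi_s(\eta)$ is concave in $s$. Hence $(\Phi_s-g^*)/(\e^2s)$ takes values in $[0,1]$ and is nonincreasing in $s$.

Choose any points $t_j\in[s_j,2s_j]$, and put $\Psi_j=(\Phi_{t_j}-g^*)/(\e^2t_j)$. Then
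\begin{equation}\label{budget}
\sum_{j=2}^N\|\Psi_j-\Psi_{j-1}\|_{L^1[0,1]}\leq1,\qquad2a_j^2\mu_j\leq\e^2t_j\leq4a_j^2\mu_j.
\end{equation}
Call the intervals $[ia_j,(i+1)a_j]\subseteq[0,1]$, $i\in\mathbb Z$, the \emph{$j$-intervals}. Each $j$-interval $I$ is the image under $g'$ of an interval of length $a_j\mu_{j+1}$. So on $I$ the function $g^*$ is within $a_j^2\mu_{j+1}$ of an affine function $A_I$. The convex function $\chi_I=(\Phi_{t_j}-A_I)/(\e^2t_j)$ therefore satisfies
\begin{equation}\label{chi}
|\Psi_j-\chi_I|\leq e_j\quad\text{on }I.
\end{equation}

Let $2\leq j\leq N$. Consider the $j$-intervals contained in the middle half of some $(j-1)$-interval, and let $X_j$ be the union of their closed middle halves. Then $|X_j|=1/4$. With $h=a_j/4$, put
$$
T_j(\psi)=\int_{X_j}\Delta_h\psi(\eta)\,d\eta,\qquad\text{so that}\quad|T_j(\psi)|\leq4\|\psi\|_{L^1[0,1]}.
$$
For convex $\chi$ we have $\Delta_h\chi(\eta)=\int(h-|\eta-\zeta|)_+\,d\chi''(\zeta)$, and this kernel has integral $h^2$.

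If $I$ is a $(j-1)$-interval, then $-1/2\leq\chi_I\leq3/2$ on $I$. So the measure $\chi_I''$ has mass at most $16/a_{j-1}$ on the middle half of $I$. Summing over the $1/a_{j-1}$ such intervals and using \eqref{chi}, we get
$$
T_j(\Psi_{j-1})\leq(b_j/b_{j-1})^2+e_{j-1}.
$$
On the other hand, put $c_j=\Phi_{t_j}''(X_j)/\mu_j$. The components of $X_j$ have length $2h$, so $T_j(\Phi_{t_j})\geq\frac12h^2c_j\mu_j$. By \eqref{budget} and \eqref{chi},
$$
T_j(\Psi_j)\geq c_j/128-e_j.
$$
Subtracting these two estimates and using \eqref{sums} and \eqref{budget}, we conclude that
\begin{equation}\label{cj}
\sum_{j=2}^Nc_j\leq C.
\end{equation}

Let $Y_j=\partial\Phi_{t_j}(X_j)$. This is the set of those $y$ at which $F(t_j,\cdot)$ has a subgradient $\eta\in X_j$, and $|Y_j|\leq c_j\mu_j$. For such $y$ and $\eta$ we have $\eta y-g(y)\geq g^*(\eta)-\e^2t_j$ and $a_{j-1}/4\leq\eta\leq1-a_{j-1}/4$. Since $g'=0$ to the left of $[0,1]$ and $g'=1$ to the right, it follows that
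$$
\dist(y,[0,1])\leq4\e^2t_j/a_{j-1}<1.
$$
So $Y_j\subset(-1,2)$. If $F(t_j,\cdot)\in W^{2,1}(-1,2)$, its derivative maps $Y_j$ onto $X_j$, and therefore
\begin{equation}\label{mass}
\int_{Y_j}F_{yy}(t_j,y)\,dy\geq\frac14.
\end{equation}

\noindent\textbf{Step 4: proof of (1).} Let $F\in W^{2,p}(Q)$, and put $I_j=\int_{s_j}^{2s_j}\int_{-1}^2F_{yy}^p\,dy\,ds$. Choose $t_j$ such that $F(t_j,\cdot)\in W^{2,p}(-1,2)$ and $\int_{-1}^2F_{yy}(t_j,y)^p\,dy\leq I_j/s_j$. By \eqref{mass} and H\"older's inequality,
$$
4^{-p}\leq(c_j\mu_j)^{p-1}I_j/s_j.
$$
Since $s_j\mu_j^{1-p}\approx j^{-p}$, this gives $1/j\leq Cc_j^{1-1/p}I_j^{1/p}$. The intervals $[s_j,2s_j]$ are disjoint. Summing over $j$, and using \eqref{cj} and H\"older's inequality, we get $\log N\leq C\|F_{yy}\|_{L^p(Q)}$.

\noindent\textbf{Step 5: proof of (2).} Let $L=L_N$, and suppose that $\int_Qe^{cL}\leq A$. As in the proof of Theorem \ref{sobolev}, $F\in W^{2,1}(Q)$ and $F_{yy}\leq Lf^\sharp$ almost everywhere. By \eqref{strip}, we may choose $t_j$ such that $F(t_j,\cdot)\in W^{2,1}(-1,2)$ and
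$$
F_{yy}(t_j,\cdot)\leq3L(t_j,\cdot)/\mu_j\ \text{ a.e.},\qquad\int_{-1}^2e^{cL(t_j,y)}dy\leq A/s_j.
$$
Then $\int_{Y_j}L(t_j,y)\,dy\geq\mu_j/12$, by \eqref{mass}. Put $R_j=24A/(cs_j\mu_j)>1$, and integrate the inequality $cL\leq\log R_j+e^{cL}/R_j$ over $Y_j$. This gives
$$
c\mu_j/12\leq c_j\mu_j\log R_j+c\mu_j/24.
$$
As $\log R_j\leq C(p,c,A)\,j\log j$, we deduce from \eqref{cj} that
$$
\sum_{j=2}^N\frac1{j\log j}\leq C(p,c,A).
$$
Thus $N$ is bounded in terms of $p$, $c$ and $A$, which proves (2).

Finally, for $n>2$, take the jet of the same function $H_1(s)+g(y)$, regarded as a function on $\Rn$. Step 2 is unchanged. In Steps 3--5, use Fubini's theorem to fix the last $n-2$ coordinates in $(0,1)^{n-2}$, so that the relevant integral over the resulting planar slice is at most the integral over $Q$. \qed

\end{document}
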